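\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\dist{{\rm dist}}
\newcommand{\lms}[1]{\{\{*,#1\}\}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Limiting modular symbols and restricted digits]{Limiting Modular Symbols and restricted continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
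\maketitle

\section{Introduction}

The \emph{limiting modular symbol} of Manin and Marcolli \cite{MM} is the average homology class of a geodesic on a modular curve that ends at an irrational point. Marcolli proved that it vanishes almost everywhere, for the Hausdorff measure, on a set invariant under the continued fraction shift, provided that a transfer operator has ``good spectral theory'' (Theorem 5.2 of \cite{Mar}). She applied this to the unit interval, and to the numbers with digits at most $N$ for large $N$, under a transitivity condition which Kesseb\"ohmer and Stratmann \cite{KS} later showed to be automatic. We remove the spectral hypothesis, and determine exactly when vanishing holds, for every set obtained by restricting the digits to a finite or infinite $\cN\subset\N$ with at least two elements.

The answer depends only on the greatest common divisor $d$ of the differences of the digits, and on their common residue $r\in[0,d)$ modulo $d$. We compute the almost everywhere value of the symbol for the Hausdorff measure and, more generally, for all quasi--Bernoulli measures. Apart from the trivial case of infinite Lyapunov exponent, we show that it is zero on all modular curves \emph{if and only if} $r(d-r)\le4$, and that it is zero on all congruence modular curves \emph{if and only if} $r=0$ or $d\le5$ (Theorem \ref{main}). In particular, vanishing holds for digits at most $N$ as soon as $N\ge2$, it fails on $X(6)$ for the digits $\{1,7\}$, and for the digits $\{2,7\}$ it fails only on non--congruence curves. We do not treat arbitrary invariant sets, but we also give a necessary and sufficient condition for sets built from blocks of digits, which covers all irreducible sofic sets (Theorem \ref{criterion}).

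Finally, we consider the points where the symbol does not vanish. The dimensions of its level sets were computed in \cite{KS}. That description is called ``almost complete'' there, since it omits the boundary of the set of values. We identify this set with the unit ball of the stable norm, and we prove that the level sets over its boundary have dimension zero, even when taken all together. The formula of \cite{KS} then holds for every value of the symbol (Theorem \ref{boundary}).

\section{Modular symbols and continued fractions}

Throughout, $G$ is a subgroup of finite index in $\Gamma=\PSL(2,\Z)$. We put $\H^*=\H\cup\P^1(\Q)$, $X_G=G\backslash\H^*$ and $H_G=H_1(X_G,\R)$. Matrices of determinant $-1$ act on $\H$ by $z\mapsto g\bar z$. For $z,z'\in\H^*$, integration of holomorphic differentials from $z$ to $z'$ defines the modular symbol $\{z,z'\}_G\in H_G$, see \cite{Man}. It is additive and $G$--invariant. For $\gamma\in G$, the symbol $[\gamma]=\{z,\gamma z\}_G$ is the class of the corresponding loop.

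Cusp forms decay exponentially at the cusps. Hence $\{z,z'\}_G=O(\dist(z,z'))$ on $\H$, and
\begin{equation}\label{cusp}
\{\gamma\infty,\gamma z\}_G=O(1)\qquad\text{for }\gamma\in\Gamma,\ \Im z\ge1/2 .
\end{equation}
The limiting modular symbol of $\beta\in\R$ is
$$\lms{\beta}_G=\lim_{\tau\to\infty}\frac1\tau\{0,\beta+ie^{-\tau}\}_G,$$
when the limit exists. If $\beta$ is the attracting fixed point of a hyperbolic $\gamma\in G$, of translation length $|\gamma|$, it equals $[\gamma]/|\gamma|$, see \cite{MM}.

\subsection{Shift}
Let $T\beta=1/\beta-[1/\beta]$. For $a\in\Z$ we set
$$A_a=\mat011a,\qquad U=\mat1101,\qquad\text{so that}\quad A_{a+k}=A_aU^k .$$
For a word $w=a_1\ldots a_n$ in positive integers, of length $|w|=n$, we write
$$g_w=A_{a_1}\cdots A_{a_n}=\mat{p_{n-1}}{p_n}{q_{n-1}}{q_n},\qquad q_w=q_n .$$
If $w$ consists of the first $n$ digits of an irrational $\beta=[a_1,a_2,\ldots]\in(0,1)$, we also write $g_n=g_w$, so that $\beta=g_n(T^n\beta)$. We shall use the standard estimates
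\begin{equation}\label{cf}
q_vq_w\le q_{vw}\le2q_vq_w,\qquad q_w\ge2^{(|w|-1)/2},\qquad
\tfrac14\le q_w^2|g_w'|\le1\ \text{ on }[0,1].
\end{equation}

The group $\PGL(2,\Z)$ acts on the right on the finite set $\P=G\backslash\PGL(2,\Z)$, which has the base point $t_0=G$. With $\varphi(Gg)=\{g\infty,g0\}_G$, we have
$$M_n(\beta):=\{0,p_n/q_n\}_G=\sum_{k=1}^n\varphi(t_0g_k).$$
In \cite{Mar} one also allows other base points, and subgroups $G'$ of $\PGL(2,\Z)$. Both cases reduce to ours: a change of base point amounts to conjugating $G$, and the symbols for $G'$ are the images of those for $G'\cap\Gamma$.

\subsection{Lyapunov exponent}
Put $\tau_n=2\log q_n$. The Lyapunov exponent is $\lambda(\beta)=\lim\tau_n/n\in(0,\infty]$, when it exists. We need the following form of the comparison between geodesics and convergents used in \cite{MM}, \cite{Mar} and \cite{KS}.

\begin{lem}\label{compare}
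For $\tau_n\le\tau\le\tau_{n+1}$ we have $\{0,\beta+ie^{-\tau}\}_G=M_n(\beta)+O(1)$, uniformly in $\beta$ and $n$. Thus, if $M_n(\beta)/n\to m$ and $\lambda(\beta)$ exists, then $\lms{\beta}_G=m/\lambda(\beta)$, where $m/\infty=0$.
\end{lem}

\begin{proof}
Let $y=e^{-\tau}$ and $z=\beta+iy$, and choose $\gamma\in\Gamma$ with $\gamma\infty=p_n/q_n$. We have $(q_n\beta-p_n)^2\le q_{n+1}^{-2}\le y$ and $q_n^2y^2\le y$. Hence
$$\Im\gamma^{-1}z=\frac{y}{(q_n\beta-p_n)^2+q_n^2y^2}\ge\frac12,$$
and \eqref{cusp} gives $\{p_n/q_n,z\}_G=O(1)$. The last assertion follows since $\tau/n\to\lambda(\beta)$.
\end{proof}

\subsection{Triangulations}\label{triang}
The group $\Gamma$ acts simply transitively on the oriented edges of the Farey tessellation, which are the translates of $(\infty,0)$. If $G$ is torsion free, the tessellation descends to a triangulation of $X_G$ with $[\Gamma:G]/3$ triangles, where loops and multiple edges are allowed. The vertices are the cusps, and the number of corners at a vertex is the width of the cusp.

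Conversely, every closed connected oriented triangulated surface with a marked oriented edge arises in this way, with the marked edge as the image of $(\infty,0)$, cf.\ \cite{JS}. Namely, $\Gamma=\Z/2*\Z/3$ acts on the oriented edges, by reversing an edge and by rotating the triangle on its left, and $G$ is the stabilizer of the marked edge.

\section{Invariant sets and measures}

Let $W$ be a non--empty set of non--empty words, and let $\Lambda_W\subset\PGL(2,\Z)$ be the group generated by the $g_w$, $w\in W$. By concatenation, a sequence $x=(x_1,x_2,\ldots)\in W^\N$ gives the digits of a number $\pi(x)$. We set $E_W=\pi(W^\N)$, and we denote the shift on $W^\N$ by $\sigma$. For a finite string $v$ of elements of $W$, we denote by $C(v)\subset W^\N$ its cylinder, and we write $\mu(v)$ for $\mu(C(v))$.

\begin{defn}
A probability measure $\mu$ on $W^\N$ is \emph{quasi--Bernoulli} if $\mu(w)>0$ for all $w\in W$, $\sum_{w\in W}|w|\mu(w)<\infty$, and there is $\kappa\ge1$ such that, for all strings $v,v'$,
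$$\kappa^{-1}\mu(v)\mu(v')\le\mu(vv')\le\kappa\,\mu(v)\mu(v').$$
We transport $\mu$ to $E_W$ by $\pi$.
\end{defn}

When $W=\cN$ is a set of digits, this class contains all Gibbs measures and all Bernoulli measures of full support. The definition does not involve $G$.

\subsection{Hausdorff measures}\label{hausdorff}
Let $\cN\subset\N$. The set $E_\cN$ is $T$--invariant; let $\delta$ be its Hausdorff dimension. Then $\cH^\delta(E_\cN)<\infty$. Indeed, by \cite{MU1}, for $s>\delta$ the sums $Z_n(s)=\sum_{w\in\cN^n}q_w^{-2s}$ have non--positive exponential growth rate. Since $4^{-s}Z_n(s)$ is supermultiplicative by \eqref{cf}, we get $Z_n(s)\le4^s$ for $s>\delta$, and hence for $s=\delta$.

Again by \eqref{cf}, we have $\cH^\delta(g_wE_\cN)\asymp q_w^{-2\delta}\cH^\delta(E_\cN)$. Thus, \emph{the Hausdorff measure on $E_\cN$ is either zero, or a multiple of a quasi--Bernoulli measure}. It is non--zero when $\cN$ is finite \cite{MU1}.

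More generally, consider a finite strongly connected directed graph whose edges are labelled by digits, with distinct labels on the edges leaving any given vertex. Let $B_o$ be the set of numbers read along infinite paths from the vertex $o$. The $T$--invariant set $B=\bigcup_oB_o$ is called an \emph{irreducible sofic set}. For $\delta=\dim_HB$ one has $0<\cH^\delta(B_o)<\infty$, see \cite{MU2}. The numbers in $B_o$ whose path starts with the label $w$ therefore have measure $\asymp q_w^{-2\delta}$.

It follows that, given any initial path, the conditional probability of visiting $o$ within a fixed number of steps is bounded below. Return times to $o$ thus have exponential tails. Hence the normalized Hausdorff measure on $B_o$ is quasi--Bernoulli, for $W$ the set of labels of first return loops at $o$. Here $\Lambda_W$ is finitely generated, since it is a quotient of the fundamental group of the graph.

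\subsection{Ergodicity}
The next lemma replaces the spectral theory of \cite{Mar}. Its proof adapts Knopp's classical argument for the ergodicity of $T$.

\begin{lem}\label{ergodic}
Let $\mu$ be quasi--Bernoulli. There is a $\sigma$--invariant probability measure $\nu$ with $\kappa^{-1}\mu\le\nu\le\kappa\mu$. For every orbit $\cO\subset\P$ of $\Lambda_W$, the map $(x,t)\mapsto(\sigma x,tg_{x_1})$ is ergodic for the product of $\nu$ and the uniform measure on $\cO$.
\end{lem}

\begin{proof}
For $v\in W^n$, the inequalities
\begin{equation}\label{qb}
\kappa^{-1}\mu(v)\mu(Y)\le\mu(C(v)\cap\sigma^{-n}Y)\le\kappa\,\mu(v)\mu(Y)
\end{equation}
extend from cylinders $Y$ to Borel sets. Summing over $v$, we see that $\sigma^n_*\mu$ has a density between $\kappa^{-1}$ and $\kappa$. A weak limit in $L^2(\mu)$ of Ces\`aro averages of these densities gives $\nu$. The product measure is invariant, since each $g_w$ permutes $\cO$.

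Let $\bigcup_tY_t\times\{t\}$ be an invariant set. For $v\in W^n$ we have $Y_t\cap C(v)=C(v)\cap\sigma^{-n}Y_{tg_v}$, so that \eqref{qb} gives
\begin{equation}\label{knopp}
1-\mu(Y_{tg_v})\le\kappa\,\mu(C(v)\smallsetminus Y_t)/\mu(v).
\end{equation}
Suppose that $\mu(Y_t)>0$ for some $t$. By martingale convergence, the right hand side is arbitrarily small for suitable $v$. As $\cO$ is finite, some $Y_{t'}$ has full measure. By \eqref{knopp}, so does every $Y_{t'g_v}$. The permutations of $\cO$ induced by the $g_v$ form a finite semigroup, hence a group, and this group is transitive. Thus all the $Y_t$ have full measure.
\end{proof}

\section{Transfer homomorphism}

For a non--empty subset $\cO\subset\P$, let $\Gamma_\cO=\{\gamma\in\PGL(2,\Z):\cO\gamma=\cO\}$. This is a subgroup of finite index. We use the following variant of the transfer in group homology:
$$\Phi_\cO(\gamma)=\frac1{|\cO|}\sum_{Gg\in\cO}\{gz,g\gamma z\}_G,\qquad\gamma\in\Gamma_\cO,\ z\in\H^* .$$

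\begin{lem}\label{transfer}
The map $\Phi_\cO:\Gamma_\cO\to H_G$ is a homomorphism, independent of $z$. It vanishes on every element that has a fixed point in $\H^*$.
\end{lem}

\begin{proof}
Replacing $z$ by $z'$ changes the sum by $\sum\{g\gamma z,g\gamma z'\}_G-\sum\{gz,gz'\}_G$. This is zero because $\gamma$ permutes $\cO$. For the same reason, summing
$$\{gz,g\gamma\gamma'z\}_G=\{gz,g\gamma z\}_G+\{g\gamma z,g\gamma\gamma'z\}_G$$
over $\cO$ shows that $\Phi_\cO$ is a homomorphism. For the last assertion, take $z$ to be the fixed point.
\end{proof}

We can now compute the limiting modular symbols.

\begin{thm}\label{formula}
Let $\mu$ be quasi--Bernoulli, let $\nu$ be as in Lemma \ref{ergodic}, and put $\bar n=\sum_w|w|\nu(w)$ and $\cO=t_0\Lambda_W$. For $\mu$--almost every $\beta$, the Lyapunov exponent exists and equals a constant $\lambda_\mu\in(0,\infty]$, and
$$\lms{\beta}_G=\frac1{\bar n\,\lambda_\mu}\sum_{w\in W}\nu(w)\,\Phi_\cO(g_w).$$
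The series converges absolutely.
\end{thm}

\begin{proof}
The function $\psi(x,Gg)=\{g0,gg_{x_1}0\}_G$ on $W^\N\times\cO$ is $O(|x_1|)$. It is therefore integrable, with integral $m=\sum_w\nu(w)\Phi_\cO(g_w)$. Put $n_k=|x_1|+\cdots+|x_k|$ and $\beta=\pi(x)$. The $k$--th Birkhoff sum of $\psi$ at $(x,t_0)$ is $M_{n_k}(\beta)$.

Since $W^\N\times\{t_0\}$ has positive measure, Lemma \ref{ergodic} gives $M_{n_k}/k\to m$ and $n_k/k\to\bar n$ for almost every $x$. The increments of $M_n$ are bounded and $n_{k+1}/n_k\to1$, so that $M_n/n\to m/\bar n$.

By \eqref{cf}, the $k$--th Birkhoff sum of the non--negative function $-\log|g_{x_1}'(\pi\sigma x)|$ is $\tau_{n_k}+O(1)$. Hence $\tau_{n_k}/k$ converges almost everywhere to a constant, possibly infinite. Since $\tau_n$ is monotone, so does $\tau_n/n$. We conclude by Lemma \ref{compare}.
\end{proof}

The spectral hypothesis of \cite{Mar} forces equidistribution over the whole of $\P$. This corresponds to $\cO=\P$, where $\Phi_\cO=0$ because $\PGL(2,\Z)$ is generated by elements of finite order. For smaller orbits, $\Phi_\cO$ may or may not vanish.

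\section{Vanishing and non--vanishing results}

\subsection{General criterion}
For a subgroup $\Lambda\subset\PGL(2,\Z)$, we call a homomorphism $\chi:\Lambda\to\R$ \emph{cuspidal} if it vanishes on all parabolic elements. The following construction is a variant of Scott's embedding of subsurfaces in finite covers \cite{Sc}.

\begin{lem}\label{extend}
Let $\Lambda'\subset\Gamma$ be finitely generated and torsion free, and let $\chi:\Lambda'\to\R$ be cuspidal. There exist $G\supset\Lambda'$, of finite index in $\Gamma$, and a linear form $u$ on $H_G$, such that $u([\gamma])=\chi(\gamma)$ for all $\gamma\in\Lambda'$.
\end{lem}

\begin{proof}
The surface $\Lambda'\backslash\H$ is tiled by Farey triangles, and $\Lambda'$ is the fundamental group of the dual graph, based at the triangle $(\infty,0,1)$. Choose a finite connected subgraph which contains the base point and carries the whole fundamental group. Gluing the corresponding closed triangles along the sides dual to its edges, we obtain a compact oriented surface $Y$. The group $\pi_1(Y)$ is the quotient of $\Lambda'$ by the loops around the interior vertices. These loops are parabolic, so $\chi$ defines a linear form on $H_1(Y,\R)$.

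If $Y$ has $k\ge1$ boundary circles, attach to it a sphere with $k$ holes, triangulated so that the boundaries match. By \S\ref{triang}, the resulting closed surface, marked by the side $(\infty,0)$ of the base triangle, is some $X_G$. The element of $\Gamma$ represented by a loop in the dual graph depends only on the sequence of sides through which it leaves the triangles. Hence $\Lambda'\subset G$, and each $\gamma\in\Lambda'$ is represented by the same loop in $Y$ and in $X_G$.

If $k=0$, there is nothing more to prove. Otherwise, since the attached surface is connected, $H_2(X_G,\R)\to H_2(X_G,Y;\R)$ is onto. So $H_1(Y,\R)\to H_G$ is injective, and the linear form extends to $H_G$.
\end{proof}

\begin{thm}\label{criterion}
Let $\mu$ be quasi--Bernoulli, with $\lambda_\mu<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $G$, we have $\lms{\beta}_G=0$ for $\mu$--almost every $\beta$.
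\item[(b)] For every finitely generated group $\Lambda$ with $\Lambda_W\subset\Lambda\subset\PGL(2,\Z)$, and every cuspidal $\chi:\Lambda\to\R$, we have $\sum_w\nu(w)\chi(g_w)=0$.
\end{enumerate}
If $\Lambda_W$ is finitely generated, as it is for irreducible sofic sets, it suffices to take $\Lambda=\Lambda_W$ in {\rm(b)}.
\end{thm}

\begin{proof}
Assume (b), and let $\cO=t_0\Lambda_W$. The group $\Gamma_\cO$ is finitely generated, and $u\circ\Phi_\cO$ is cuspidal for every linear form $u$ on $H_G$. Theorem \ref{formula} gives (a).

Assume (a), and let $\Lambda$ and $\chi$ be given. The group $\Lambda'=\Lambda\cap\Gamma(2)$ is torsion free, and it is normal of finite index in $\Lambda$. Take $G$ and $u$ from Lemma \ref{extend}, and let $\cO=t_0\Lambda_W$. For $\gamma\in\Lambda'\cap\Lambda_W$ and $g\in\Lambda_W$, we have
$$u(\{gz,g\gamma z\}_G)=u([g\gamma g^{-1}])=\chi(\gamma).$$
Thus $u\circ\Phi_\cO$ and $\chi$ agree on a subgroup of finite index of $\Lambda_W$, and hence on $\Lambda_W$. Theorem \ref{formula} gives (b), including the convergence of the series. The last assertion follows by restricting $\chi$.
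\end{proof}

\subsection{Restricted digits}
For sets of digits the answer can be made completely explicit. Let $\cN\subset\N$ have at least two elements. Let
$$d=\gcd\{a-a':a,a'\in\cN\},$$
and let $r\in\{0,\ldots,d-1\}$ be the residue of the elements of $\cN$ modulo $d$. Since $A_{a'}^{-1}A_a=U^{a-a'}$, we have $\Lambda_\cN=\langle A_r,U^d\rangle$. This group contains $A_b$ for all integers $b\equiv r\bmod d$, including the negative ones. We define
$$m_G(r,d)=\frac1{|\cO|}\sum_{t\in\cO}\varphi(t),\qquad\cO=t_0\langle A_r,U^d\rangle .$$
Since $A_b\infty=0$, the choice $z=\infty$ in the definition of $\Phi_\cO$ gives
\begin{equation}\label{mb}
\Phi_\cO(A_b)=m_G(r,d)\qquad\text{for all }b\equiv r\bmod d .
\end{equation}

\begin{thm}\label{main}
Let $\mu$ be a quasi--Bernoulli measure on $E_\cN$, for instance the normalized Hausdorff measure, whenever this is non--zero. For every $G$ we have
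\begin{equation}\label{value}
\lms{\beta}_G=m_G(r,d)/\lambda_\mu\qquad\text{for $\mu$--almost every }\beta\in E_\cN .
\end{equation}
Exactly one of the following cases occurs.
\begin{enumerate}
\item $r(d-r)\le4$. Then $m_G(r,d)=0$ for every $G$.
\item $d=5$ and $r\in\{2,3\}$. Then $m_G(r,d)=0$ for every congruence subgroup $G$, but $m_G(r,d)\ne0$ for a subgroup $G$ of index $18$.
\item $d\ge6$ and $r\ne0$. Then $m_G(r,d)\ne0$ for $G=\Gamma(d)$.
\end{enumerate}
In particular, suppose that $\lambda_\mu<\infty$, as is the case for finite $\cN$. Then the symbols vanish almost everywhere for all $G$ if and only if $r(d-r)\le4$. They do so for all congruence subgroups if and only if $r=0$ or $d\le5$.
\end{thm}

\begin{proof}
Formula \eqref{value} follows from Theorem \ref{formula} and \eqref{mb}. The three cases are clearly exclusive and exhaustive. We write $m=m_G(r,d)$ and $A=A_r$.

\smallskip\noindent\emph{Case (1).} The matrix $A_rA_{r-d}$ has determinant one and trace $2-r(d-r)\in[-2,2]$. It therefore fixes a point of $\H^*$. By \eqref{mb} and Lemma \ref{transfer}, we get $2m=\Phi_\cO(A_rA_{r-d})=0$.

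\smallskip\noindent\emph{Case (2), congruence subgroups.} Let $G\supset\Gamma(M)$, where we may assume that $5\mid M$. Then $\Gamma(M)$ acts trivially on $\P$, so $\Gamma_\cO$ contains $\Lambda_\cN\Gamma(M)$. We claim that it contains $\Gamma(5)$.

For $j\in\Z$ and $k=0,1,2$, the group $\Lambda_\cN$ contains $A^kU^{5j}A^{-k}=I+5jN_k$, where
$$N_0=\mat0100,\qquad N_1=\mat0010,\qquad N_2=\mat{-r}1{-r^2}r .$$
We can choose $j$ arbitrarily modulo one prime power $p^e\,\|\,M$, and zero modulo the others. Thus we may work in each factor $\SL(2,\Z/p^e)$ of $\SL(2,\Z/M)$ separately. For $p\ne5$ we obtain all elementary matrices, and these generate the factor. For $p=5$, notice that $N_0,N_1,N_2$ span the matrices of trace zero over $\F_5$. Hence the $I+5^iN_k$, with $i\ge1$, generate the successive quotients of the congruence filtration, and so they generate the kernel of reduction modulo $5$. This proves the claim.

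The group $\Gamma(5)$ is torsion free of genus zero, so it is generated by parabolic elements. Thus $\Phi_\cO$ vanishes on a subgroup of finite index of $\Gamma_\cO$. It then vanishes identically, and $m=0$.

\smallskip\noindent\emph{Case (2), the subgroup of index $18$.} Triangulate a pentagon $P_1P_2P_3P_4P_5$ by the diagonals $P_5P_2$ and $P_5P_3$. Glue the side $P_1P_5$ to $P_3P_4$, with $P_1=P_3$ and $P_5=P_4$. The result is an annulus. One boundary circle has a single vertex, with four corners. The other has two vertices, with two and three corners respectively.

Glue two copies of this annulus along both pairs of corresponding circles to form a torus, matching each vertex with two corners to a vertex with three corners. The torus has six triangles. It contains a non--separating oriented curve $c$, made of two edges. At one vertex of $c$ there are two corners on the left and three on the right. At the other there are three on the left and two on the right. Mark the edge of $c$ which ends at the vertex with $r$ corners on the left. By \S\ref{triang}, this defines a subgroup $G$ of index $18$, with cusp widths $5,5,8$.

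Consider the Farey path with vertices $A^k\infty$, which starts with the edge $(\infty,0)$. Its two edges at $A^k\infty$ are the image under $A^k$ of the path $-r,\infty,0$, which has $r$ triangles on its right. Since $A$ reverses orientation, our path has $r$ corners on its left for odd $k$, and $r$ corners on its right for even $k$. Its image in $X_G$ therefore runs around $c$, and $t_0A^2=t_0$. Both vertices of $c$ have width $5$, so $U^5$ fixes $t_0$ and $t_0A$. Thus $\cO=\{t_0,t_0A\}$, and $m=[c]/2\ne0$.

\smallskip\noindent\emph{Case (3).} Let $G=\Gamma(d)$. It is normal in $\PGL(2,\Z)$, so $\P$ is a group acting on the triangulated surface $X(d)=X_G$. Since $U^d\in G$, the orbit $\cO$ is the cyclic group generated by $A$.

The vertices of $X(d)$ are the primitive vectors of $(\Z/d)^2$, up to sign. An oriented edge is determined by its ends. Indeed, if the columns of two matrices of determinant one agree modulo $d>2$ up to signs, then the two signs are equal.

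Let $v_k$ be the image of $A^k\infty$, and let $L\ge1$ be minimal with $v_L=v_0$. Since $A$ permutes the vertices, $v_0,\ldots,v_{L-1}$ are distinct. We have $v_0=\pm(1,0)$, $v_1=\pm(0,1)$ and $v_2=\pm(1,r)$, so $L\ge3$. Hence the edges $(v_k,v_{k+1})$ form a simple closed curve $c$, and $m=[c]/L$. (For $r=1$ this is a Petrie polygon of the Farey map, cf.\ \cite{SS}.) It remains to show that $c$ does not separate $X(d)$.

Consider the involution $S:z\mapsto-1/z$. Since $A$ is symmetric, $SAS^{-1}=A^{-1}$ in $\PGL(2,\Z)$. Also $Sv_0=v_1$, so that $Sv_k=v_{1-k}$. Thus $S$ maps the circle $c$ to itself and reverses its orientation, so it has exactly two fixed points on $c$. Near the image of $i$, which lies on $c$, it is a half turn and exchanges the two sides of $c$. If $c$ were separating, $S$ would exchange the two components of its complement, and would have only two fixed points on $X(d)$. We show that it has at least four.

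The centralizer $Z$ of $S$ in $\Gamma/\Gamma(d)=\SL(2,\Z/d)/\{\pm I\}$ permutes the fixed points, and the stabilizer of the image of $i$ is $\{1,S\}$. So it is enough to prove that $|Z|\ge8$. The matrices
$$\mat x{-y}yx,\quad x^2+y^2=1,\qquad\text{and}\qquad\mat xyy{-x},\quad x^2+y^2=-1,$$
lie in $\SL(2,\Z/d)$. The first family commutes with $S$, and the second anticommutes with it. They are therefore disjoint, and both map into $Z$. The number $\rho(d)$ of matrices in the first family is multiplicative in $d$, with
$$\rho(2)=2,\qquad\rho(2^e)=2^{e+1}\ \ (e\ge2),\qquad\rho(p^e)=p^{e-1}\bigl(p-(-1)^{(p-1)/2}\bigr)\ \ (p\text{ odd}).$$
Recall that $d\ge6$. If $4\mid d$, then $\rho(d)\ge16$. If $4\nmid d$, then $\rho(d)\ge8$, and $-1$ is a sum of two squares modulo $d$, so that the second family is a coset of the first. In both cases we have at least $16$ matrices, and $|Z|\ge8$.
\end{proof}

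\section{Examples}

\subsection{Sets of digits}
If two digits of $\cN$ differ by at most $4$, we are in case (1). Taking $\cN=\N$, we recover the vanishing for Lebesgue measure of \cite{Mar} and \cite{KS}. For the Cantor sets of bounded digits, we obtain the following improvement of Lemma 6.3 of \cite{Mar}, which requires $N$ to be sufficiently large.

\begin{cor}\label{hensley}
For every $N\ge2$ and every $G$, the limiting modular symbol vanishes almost everywhere on $E_{\{1,\ldots,N\}}$, for the Hausdorff measure.
\end{cor}

The sets $\{1,6\}$, $\{2,7\}$ and $\{1,7\}$ belong to cases (1), (2) and (3) respectively. The primes and the squares belong to case (1). The odd squares and the set $\{3,9,27,\ldots\}$ belong to case (3).

\subsection{Curves of fixed level}
The theorem also settles the question for each principal congruence subgroup separately.

\begin{cor}
Let $M\ge1$ and $d'=\gcd(d,M)$. Then $m_{\Gamma(M)}(r,d)=0$ if and only if $d'\le5$ or $d'\mid r$.
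\end{cor}

\begin{proof}
Since $U^M$ acts trivially on $\P$, we can replace $d$ by $d'$, and $r$ by its residue modulo $d'$, without changing $\cO$. Cases (1) and (2) give the vanishing. In case (3), the class for $\Gamma(M)$ projects to the non--zero class for $\Gamma(d')$, because one orbit maps onto the other with fibers of equal size.
\end{proof}

\begin{ex}
Vanishing already fails on $X_0(11)$, for $\cN=\{1,12\}$. Here $U^{11}$ acts trivially on $\P$, and $A_1^{10}\equiv I\bmod 11$. So $10\,m_G(1,11)$ is the class of the closed path $\infty,\frac01,\frac11,\frac12,\frac23,\ldots,\frac{34}{55}$.

As in \cite{Man}, label the oriented edge $\gamma(\infty,0)$, $\gamma\in\Gamma$, by the ratio $x\in\P^1(\F_{11})$ of the entries of the bottom row of $\gamma$. Reversal of edges is $x\mapsto-1/x$. The boundaries of the triangles are the orbits of $x\mapsto-1/(1+x)$, namely $(0,10,\infty)$, $(1,5,9)$, $(2,7,4)$ and $(3,8,6)$. Hence the function equal to $1$ at $3,4$, to $-1$ at $7,8$, and to $0$ elsewhere, is a cocycle. Our path has the labels
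$$0,\ 10,\ 6,\ 3,\ 5,\ 9,\ 4,\ 2,\ 10,\ \infty,$$
and the cocycle takes the value $2$ on it.
\end{ex}

\subsection{Lyapunov spectrum}
In case (3), the level sets of the limiting modular symbol in $E_\cN$ are exactly those of the Lyapunov exponent.

\begin{cor}
Let $d\ge6$, $r\ne0$ and $G=\Gamma(d)$. For \emph{every} $\beta\in E_\cN$, the symbol $\lms{\beta}_G$ exists if and only if $\lambda(\beta)\in(0,\infty]$ exists. It is then equal to $m_G(r,d)/\lambda(\beta)$.
\end{cor}

\begin{proof}
We have $t_0g_k=t_0A_r^k$ for all $k$, so $M_n(\beta)=n\,m_G(r,d)+O(1)$. If $\lambda(\beta)$ exists, apply Lemma \ref{compare}. If the symbol exists, the same lemma shows that $M_n/\tau_n$ converges. Since $m_G(r,d)\ne0$, so does $n/\tau_n$.
\end{proof}

Applied to $[1,1,\ldots]\in E_{\{1,7\}}$, this shows that the range $N\ge2$ in Corollary \ref{hensley} is optimal.

\section{Extremal symbols}

We now drop all restrictions on the digits, and assume that $X_G$ has positive genus. For $h\in H_G$, let $\cF_h=\{\beta\in\R:\lms{\beta}_G=h\}$. We recall the Main Theorem of \cite{KS}. There is a strictly convex differentiable function $b:H_G^*\to\R$, with minimum $b(0)=1$, such that $V=\{h:\cF_h\ne\emptyset\}$ is the closure of $\nabla b(H_G^*)$, and
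\begin{equation}\label{KS}
\dim_H\cF_h=\hat b(h):=\inf_{u\in H_G^*}\bigl(b(u)-u(h)\bigr)
\end{equation}
for $h$ in the open set $\nabla b(H_G^*)$.

Let $K\subset H_G$ be the closed convex hull of the classes $[\gamma]/|\gamma|$, for hyperbolic $\gamma\in G$. It is compact, since $\{z,z'\}_G=O(\dist(z,z'))$. It is symmetric and spans $H_G$, so it is the unit ball of a norm, called the \emph{stable norm}.

\begin{thm}\label{boundary}
We have $V=K$. For every $s>0$ there is a neighborhood $\mathcal U$ of $\partial K$ such that $\dim_H\bigcup_{h\in\mathcal U}\cF_h\le2s$. In particular,
$$\dim_H\bigcup_{h\in\partial K}\cF_h=0 .$$
Formula \eqref{KS} holds for all $h\in K$. The function $h\mapsto\dim_H\cF_h$ is continuous on $K$, and it vanishes exactly on $\partial K$.
\end{thm}

The proof uses an equivariant Lipschitz function whose lines of maximal slope cannot cross. This device is familiar from Aubry--Mather theory and from \cite{Th}. For geodesics that are optimal in homology on closed surfaces, see \cite{An}. We also use the theorem of Birman and Series \cite{BS}: for a hyperbolic surface of finite area, the endpoints of the lifts of the complete geodesics without transversal self--intersection form a set of Hausdorff dimension zero.

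\begin{proof}
Rational numbers have symbol zero, and an integer translation replaces $G$ by one of its finitely many conjugates. So, for the upper bounds, it suffices to consider irrational $\beta\in(0,1)$. Fix $u\in H_G^*$ with $\max_Ku=1$.

\smallskip\noindent\emph{Step 1: defects.} We have $|u([\gamma])|\le\dist(i,\gamma i)$ for all $\gamma\in G$. Hence
$$F(z)=\inf_{\gamma\in G}\bigl(u([\gamma])+\dist(\gamma i,z)\bigr)$$
is finite and $1$--Lipschitz on $\H$, and $F(\gamma z)=F(z)+u([\gamma])$. The function $F(z)-u(\{0,z\}_G)$ is then continuous and $G$--invariant.

Put $z_n=\beta+iq_n^{-2}$ and $\eta=q_n(q_n\beta-p_n)\in[-1,1]$. We have
$$\frac{p_{n-1}-q_{n-1}z_n}{q_nz_n-p_n}=-\frac{q_{n-1}}{q_n}+\frac{(-1)^n}{\eta+i}.$$
Up to complex conjugation, the left hand side is the reciprocal of $g_n^{-1}z_n$. So $g_n^{-1}z_n$ stays in a fixed compact set $\Omega\subset\H$. Together with Lemma \ref{compare}, this gives $F(z_n)=u(M_n)+O(1)$. Define
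$$D_n(\beta)=\tau_n-\tau_{n-1}-F(z_n)+F(z_{n-1}).$$
Since $\dist(z_{n-1},z_n)=\tau_n-\tau_{n-1}\ge2\log a_n$, and $M_n$ has bounded increments, there is a constant $C$ such that
\begin{equation}\label{defect}
D_n\ge\max(0,\,2\log a_n-C),\qquad\sum_{j=1}^nD_j=\tau_n-u(M_n)+O(1).
\end{equation}
In particular $u\le1$ on $V$. As $u$ is arbitrary, $V\subset K$.

\smallskip\noindent\emph{Step 2: words without defect.} For a word $w$, let $D(w)$ be the infimum of $D_{n+1}(\beta)+\cdots+D_{n+|w|}(\beta)$, over all $\beta$ and $n\ge0$ with $a_{n+1}\ldots a_{n+|w|}=w$. Let $\cL$ be the set of words with $D(w)=0$, and $\cL_L$ the set of those of length $L$. We claim that $|\cL_L|\le e^{o(L)}$.

By \eqref{defect}, $\cL$ is closed under taking subwords and involves only finitely many digits. Let $\Sigma$ be the subshift of the two--sided sequences all of whose subwords are in $\cL$. Take $(c_j)\in\Sigma$, and put $x=[c_1,c_2,\ldots]$. For each $R$, there are $\beta_R$ and $n=n_R\ge R$ such that
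$$a_{n+j}(\beta_R)=c_j\quad(-R<j\le R),\qquad\sum_{-R<j\le R}D_{n+j}(\beta_R)<1/R .$$
Fix a set of representatives for $\P$. Along a subsequence we have $g_n(\beta_R)=\gamma_Rg$, with $\gamma_R\in G$ and with a fixed representative $g$.

The geodesic segment $\gamma_R^{-1}[z_{n-R},z_{n+R}]$ passes through $\gamma_R^{-1}z_n\in g\Omega$, and by \eqref{cf} it extends at least $(R-1)\log2$ on either side of this point. Along it, $F$ increases by at least its length minus $1/R$. The geodesic containing it ends at $g(T^n\beta_R)$, which tends to $gx$. In the limit we obtain a complete geodesic, ending at $gx$, along which $F$ increases at unit speed.

Two geodesics with this property cannot cross. Otherwise $F$ would increase by $2$ along a broken geodesic of length $2$, whose ends are at distance less than $2$. The property is also $G$--invariant. So our geodesic has no transversal self--intersection on the surface $(G\cap\Gamma(2))\backslash\H$. By \cite{BS}, the numbers $x$ arising from $\Sigma$ form a set of dimension zero.

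It follows that $\Sigma$ is empty or has entropy zero. Indeed, an ergodic measure of positive entropy on $\Sigma$ has finite Lyapunov exponent, and its image in $(0,1)$ would have positive dimension. Finally, by compactness, for each $k$ there is an $R$ such that every subword of length $k$ of a word of $\cL$, at distance at least $R$ from its ends, occurs in $\Sigma$. If $\Sigma$ has $N(k)$ words of length $k$, this gives $|\cL_L|=O_k\bigl(1+N(k)^{L/k}\bigr)$. The claim follows on letting $k\to\infty$.

\smallskip\noindent\emph{Step 3: covering.} Fix $s>0$. By Step 2 and \eqref{cf}, there is an $L$ with $\sum_{w\in\cL_L}q_w^{-2s}<1$. By \eqref{defect}, the sum of $e^{-D(w)}$ over all words of length $L$ is finite. By dominated convergence, there is then a $\theta\ge1$ such that
$$Q:=\sum_{w\in\N^L}q_w^{-2s}e^{-\theta D(w)}<1 .$$
Put $\epsilon=s/\theta$, and suppose that $u(\lms{\beta}_G)>1-\epsilon$. By Lemma \ref{compare} and \eqref{defect}, we have $\sum_{j\le n}D_j\le\epsilon\tau_n$ for large $n$. Thus, for large $k$, the first $kL$ digits of $\beta$ form a word $v=w_1\ldots w_k$, with $|w_j|=L$, which satisfies $\sum_jD(w_j)\le2\epsilon\log q_v$. For any such word, the length of the interval $g_v[0,1]$ satisfies
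$$\bigl|g_v[0,1]\bigr|^{2s}\le q_v^{-2s}q_v^{-2\theta\epsilon}\le\prod_{j=1}^kq_{w_j}^{-2s}e^{-\theta D(w_j)} .$$
The sum over all such words with $k\ge k_0$ is at most $\sum_{k\ge k_0}Q^k$, which tends to zero as $k_0\to\infty$. So the numbers with $u(\lms{\beta}_G)>1-\epsilon$ form a set of dimension at most $2s$. Finitely many of the open half spaces $\{u>1-\epsilon(u)\}$ cover $\partial K$, and their union is the required $\mathcal U$.

\smallskip\noindent\emph{Step 4: the spectrum.} The set $\nabla b(H_G^*)$ lies between the convex set $\{\hat b>-\infty\}$ and its relative interior (Theorems 23.4 and 23.5 of \cite{Ro}). Hence $V$ is closed and convex. It contains all the $[\gamma]/|\gamma|$, so $V=K$ by Step 1, and \eqref{KS} holds in the interior of $K$.

Let $h\in\partial K$. Since $\hat b$ is concave and upper semicontinuous, $\hat b(h)=\lim_{t\uparrow1}\hat b(th)$ (Corollary 7.5.1 of \cite{Ro}). By Step 3 this limit is zero, as is $\dim_H\cF_h$. This proves \eqref{KS} on $\partial K$. Continuity follows from concavity in the interior, and from Step 3 on the boundary. Finally, concavity and $\hat b(0)=1$ give $\hat b(th)\ge1-t>0$ for $0\le t<1$.
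\end{proof}

\end{document}
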